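# Maximum Coverage in $\tilde O(\varepsilon^{-1/2})$ Massively Parallel Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui and Vu gave a randomized $(1-1/e-\varepsilon)$-approximation for maximum $k$-coverage on $m$ machines with $\tilde O(n)$ memory each. It takes $O(\varepsilon^{-3}\log m\log(m/\varepsilon))$ rounds and requires $k=\Omega(m)$. We give a deterministic algorithm for every $k$ that uses $O(n)$ words per machine and
$$O\Big(\sqrt{\min\{1/\varepsilon,\ k,\ m/k\}}\ \log^{5/2}(2m/k)\Big)$$
rounds. The value $\varepsilon=0$ is allowed, so the ratio $1-1/e$ is reached in $\tilde O(m^{1/4})$ rounds for every $k$, and in $O(1)$ rounds for $k=\Omega(m)$. The main tool is a width-independent accelerated gradient method for a concave relaxation of coverage. We also reduce the memory needed for a constant number of rounds from $\tilde O(n+m/\varepsilon^3)$ to $\tilde O(n+m/\varepsilon^2)$.

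## 1. Introduction

We are given sets $S_1,\dots,S_m\subseteq[n]$ and an integer $1\le k\le m$. We want $k$ sets whose union is as large as possible, and we write $\mathrm{OPT}$ for the optimum. Greedy achieves the ratio $1-1/e$ [NWF], and no better constant is possible in polynomial time unless P = NP [Fe].

We use the massively parallel (MPC) model of Bui and Vu [BV]. There are $m\le n$ machines, and machine $j$ initially holds $S_j$. The memory bound limits what a machine stores, sends and receives in a round. A word has $O(\log n)$ bits. Our local computations take polynomial time.

### Previous work

The table lists bounds for the ratio $1-1/e-\varepsilon$.

| Algorithm | Rounds | Memory | Remarks |
|---|---|---|---|
| Greedy | $O(k)$ | $O(n)$ | allows $\varepsilon=0$ |
| Bui–Vu [BV] | $O(\varepsilon^{-3}\log m\log(m/\varepsilon))$ | $\tilde O(n)$ | randomized, $k=\Omega(m)$ |
| Assadi–Khanna [AK], as instantiated in [BV] | $O(\varepsilon^{-1}\log m)$ | $\tilde O(2^{O(1/\varepsilon)}n)$ | randomized |
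| Bateni–Esfandiari–Mirrokni [BEM] | $O(1)$ | $\tilde O(n+m/\varepsilon^3)$ | randomized |
| **Theorem 1** | $\tilde O(\sqrt{\min\{1/\varepsilon,k,m/k\}})$ | $O(n)$ | deterministic, allows $\varepsilon=0$ |
| **Theorem 2** | $O(1)$ | $\tilde O(n+m/\varepsilon^2)$ | randomized |

General parallel methods are also relevant. Monotone submodular maximization can be done with $O(\varepsilon^{-2}\log m)$ rounds of value queries [EN, CQ]. First-order methods solve box-simplex games [Sh] and packing and covering LPs [DK] with $\tilde O(1/\varepsilon)$ matrix-vector products. Diakonikolas and Kornowski [DK] show that this is nearly optimal for deterministic packing and covering solvers. The accelerated coverage algorithm of [FLZ] uses $\tilde O(m/\varepsilon)$ iterations.

These results are not stated for our model. We nevertheless take $\tilde O(1/\varepsilon)$ rounds as the bound to beat when memory is independent of $\varepsilon$.

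Finally, Filmus, Schwartz and Smal [FSS] show that the ratio $1-1/e+\Omega(k/m)$ is achievable sequentially.

### Results

Put $\mu=\min\{k,m/k\}$, so that $1\le\mu\le\sqrt m$.

**Theorem 1.** For every $k$ and every $\varepsilon\ge0$, a deterministic MPC algorithm with $O(n)$ words per machine finds $k$ sets covering at least $(1-1/e-\varepsilon)\mathrm{OPT}$ elements in
$$O\Big(\sqrt{\min\{1/\varepsilon,\mu\}}\ \log^{5/2}(2m/k)\Big)$$
rounds. For $\varepsilon=0$ its ratio is at least $1-1/e+1/(300\mu)$.

**Theorem 2.** For every $k$ and every $\varepsilon\in(0,1)$, a randomized MPC algorithm with $\tilde O(n+m/\varepsilon^2)$ memory per machine finds a $(1-1/e-\varepsilon)$-approximation in $O(1)$ rounds, with probability $1-1/\mathrm{poly}(n)$.

In the regime $k=\Omega(m)$ of [BV], Theorem 1 gives a ratio above $1-1/e$ in $O(1)$ rounds. That special case can also be obtained by combining ideas from [BEM] and [FSS]. The main new contribution is the square-root bound for all $k$.

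For example, take $n=m$ and $k=\sqrt m$, and ask for the ratio $1-1/e$. Greedy takes about $\sqrt m$ rounds. So would an $\tilde O(1/\varepsilon)$-round LP solver combined with [FSS]. Theorem 1 takes $\tilde O(m^{1/4})$ rounds. We do not prove a matching lower bound.

Corollary 10 also improves the bounded-frequency result of [BV].

### Method

Instead of the coverage LP, we maximize a smooth concave function that still certifies the ratio $1-1/e$. Standard acceleration of such a function costs a polynomial factor in the instance size. Smoothness relative to entropy avoids that factor, but does not by itself permit acceleration [AgO].

We couple a truncated multiplicative update with a primal step, following Allen-Zhu and Orecchia [AO]. Two lemmas make this work with all coordinates updated in parallel.

- The error on increasing coordinates is paid for by a doubling procedure, which obtains a constant fraction of the best possible gain (Lemma 6).
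- The width-dependent part of the error on decreasing coordinates cancels against a Bregman term that the usual analysis discards (Lemma 7).

**Notation.** For $y\ge0$ let $|y|=\sum_jy_j$. Products and inequalities of vectors are coordinatewise, and $r_+=\max\{r,0\}$.

## 2. A concave relaxation

Let $K\ge1$. Consider a function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ whose derivative is positive, continuous and piecewise $C^1$. Put $\kappa=-\varphi''$, using right derivatives at breakpoints. We call $\varphi$ **$K$-regular** if $\kappa\ge0$ and:

- **(R1)** $\kappa(v)\le K\kappa(u)$ whenever $u\le v$;
- **(R2)** $(1+t)\kappa(u)\le K\varphi'(t)$ whenever $u\ge t/3$;
- **(R3)** $\varphi(u)\le\varphi(t)+K(1+t)\varphi'(t)$ for all $u,t\ge0$.

Section 3 proves the following theorem.

**Theorem 3.** Let $A$ be any nonnegative $n\times m$ matrix and let $\varphi_1,\dots,\varphi_n$ be $K$-regular. Define
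$$F(y)=\sum_i\varphi_i((Ay)_i),\qquad F^*=\max\{F(y):y\in[0,1]^m,\ |y|=k\}.$$
For $\eta\in(0,1/2]$, a deterministic algorithm finds $y\ge0$ with $|y|\le k$ and $F(y)\ge(1-\eta)F^*$, using
$$O_K\Big(\eta^{-1/2}\log^{5/2}\frac{2m}{k\eta}\Big)$$
evaluations of $F$ and $\nabla F$.

For coverage, let $A_{ij}=1$ if $i\in S_j$ and $A_{ij}=0$ otherwise. Let $f_i$ be the number of sets containing $i$, and ignore elements with $f_i=0$. We assume $\mathrm{OPT}\ge1$. We also assume $k\ge2$, since for $k=1$ we can output a largest set.

For an integer $h\ge2$, put $\gamma_h=(1-1/h)^{h-1}\in[1/e,1/2]$ and
$$
\psi_h(t)=\begin{cases}1-(1-t/h)^h,&0\le t\le1,\\[2pt] \psi_h(1)+\gamma_h\dfrac{t-1}{2t-1},&t>1.\end{cases}
$$
We use $\varphi_i=\psi_{h_i}$ with $h_i=\min\{k,3f_i\}$. The first branch is the familiar rounding bound [AS]. The second branch is chosen to make the function regular.

**Lemma 4.** There is an absolute constant $K$ such that every $\psi_h$ is $K$-regular. Moreover $\psi_h'\le1$, and
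$$\psi_h(t)\le1-\Big(1-\frac{\min\{t,2\}}h\Big)^h,\qquad \psi_h(1)\ge1-\frac1e+\frac1{e(2h+1)}.\tag{1}$$

*Proof.* On $[0,1)$, both $\psi_h'$ and $-\psi_h''$ lie in $[\gamma_h,1]$. On $[1,\infty)$ they equal $\gamma_h(2t-1)^{-2}$ and $4\gamma_h(2t-1)^{-3}$. So $\psi'_h$ is continuous and at most $1$. Also $\psi_h'=\Theta((1+t)^{-2})$ and $-\psi_h''=\Theta((1+t)^{-3})$, with absolute constants. These estimates give (R1) and (R2), and integrating the first gives (R3).

For $s\in[0,1]$, the derivative of $1-(1-t/h)^h$ at $t=1+s$ is
$$\gamma_h\big(1-s/(h-1)\big)^{h-1}\ge\gamma_h(1-s).$$
So between $1$ and $1+s$ this function increases by at least $\gamma_h(s-s^2/2)\ge\gamma_hs/(1+2s)$. At $s=1$ the increase is at least $\gamma_h/2=\sup\psi_h-\psi_h(1)$. This proves the first inequality in (1).

The second follows from $(1-1/h)^h\le e^{-1-1/(2h)}\le e^{-1}\cdot 2h/(2h+1)$. ∎

The next lemma mixes an optimal solution with the uniform vector, as in [FSS].

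**Lemma 5.** $F^*\ge\big(1-\frac1e+\frac1{150\mu}\big)\mathrm{OPT}$.

*Proof.* Let $o$ be the indicator vector of an optimal family of $k$ sets. Put $\beta=1/(50\mu)$ and $y=(1-\beta)o+\beta(k/m)\mathbf 1$. Consider an element $i$ covered by the optimal family.

If $f_i\ge2m/k$, then $(Ay)_i\ge1+\beta$, so
$$\varphi_i((Ay)_i)\ge1-\frac1e+\frac{\beta}{e(1+2\beta)}.$$
Otherwise $h_i\le6\mu$ and $(Ay)_i\ge1-\beta$, so
$$\varphi_i((Ay)_i)\ge\varphi_i(1)-\beta\ge1-\frac1e+\frac1{13e\mu}-\frac1{50\mu}.$$
Both bounds are at least $1-1/e+1/(150\mu)$. ∎

## 3. Width-independent acceleration

Fix a vector $y^*$ attaining $F^*$. For a price $\lambda>0$, define
$$G(y)=F(y)-\lambda|y|,\qquad D(y,x)=G(x)+\langle\nabla G(x),y-x\rangle-G(y).$$
The function $G$ is concave, so $D\ge0$. Since $A\ge0$, the gradient is *antitone*: $x\le x'$ implies $\nabla G(x)\ge\nabla G(x')$. Write $\kappa_i=-\varphi_i''$.

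### 3.1 Increasing coordinates

Let $\delta\le1/2$ be a power of two.

> **Boost$(x)$.** Start from $u^0=\delta\mathbf1$ and perform $\log_2(1/\delta)$ steps. In step $s$, put $u_j^{s+1}=2u^s_j$ if $\partial_jG(x+4u^s)>0$, and $u^{s+1}_j=u_j^s$ otherwise. Return the final vector $u\in[0,1]^m$.

**Lemma 6.** For every $x\ge0$ and $v\in[0,1]^m$, the vector $u=\mathrm{Boost}(x)$ satisfies
$$G(x+v)-G(x)\le32K\big(G(x+u)-G(x)+\lambda m\delta\big).$$

*Proof.* Put $t=Ax$, $a=Au$, $w=\nabla G(x+4u)$, and
$$W=\sum_j(w_j)_+,\qquad I=\sum_i\int_0^{a_i}s\,\kappa_i(t_i+s)\,ds.$$
By concavity, $G(x+v)\le G(x+4u)+\langle w,v-4u\rangle$. Therefore
$$
\begin{aligned}
G(x+v)-G(x)&\le W+\sum_i\big[\varphi_i(t_i+4a_i)-\varphi_i(t_i)-4a_i\varphi_i'(t_i+4a_i)\big]\\
&=W+16\sum_i\int_0^{a_i}s\,\kappa_i(t_i+4s)\,ds\ \le\ W+16KI,
\end{aligned}\tag{2}
$$
where the last step uses (R1).

We next bound the gain of $u$ from below. If coordinate $j$ is doubled in step $s$, then $2u^{s+1}\le4u^s\le4u$ gives $\partial_jG(x+2u^{s+1})\ge(w_j)_+$. By concavity,
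$$G(x+2u^{s+1})-G(x+2u^s)\ge2\sum_j(w_j)_+(u_j^{s+1}-u_j^s).$$
If $w_j>0$, then $j$ was doubled in every step, so $u_j=1$. Summing over the steps, and using $G(x+2u^0)\ge G(x)-2\lambda m\delta$, we get
$$G(x+2u)\ge G(x)+W-2\lambda m\delta.$$
Also,
$$G(x+u)-\frac{G(x)+G(x+2u)}2=\frac12\sum_i\int_0^{2a_i}\min\{s,2a_i-s\}\,\kappa_i(t_i+s)\,ds\ge\frac I2.$$
Hence $G(x+u)-G(x)+\lambda m\delta\ge(W+I)/2$. Comparing with (2) proves the lemma. ∎

### 3.2 Decreasing coordinates

**Lemma 7.** Let $y,z\ge0$, $\tau\in(0,1)$ and $x=(1-\tau)y+\tau z$. Suppose $\tau z\le\frac23x$. Then for every $\theta\in[0,1]^m$,
$$D(x-\tau\theta z,\,x)\le(1-\tau)D(y,x)+K^2\tau^2\sum_j\partial_jF(x)\,z_j\theta_j^2.$$

*Proof.* Both sides are sums over the rows of $A$. Fix a row $i$ and drop its index from $\varphi$ and $\kappa$. Put
$$t=(Ax)_i,\quad s=(Ay)_i,\quad a=\tau(Az)_i,\quad b=\tau(A(\theta z))_i.$$
Then $0\le b\le a\le2t/3$ and $t-a=(1-\tau)s$. We may assume $a>0$. Define
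$$\Delta(v)=\varphi(t)+\varphi'(t)(v-t)-\varphi(v),\qquad H(v)=\varphi(v)-v\varphi'(v).$$
The row contributes $\Delta(t-b)$ to the left side and $\Delta(s)$ to $D(y,x)$.

First consider removing all of $a$. Expanding the definitions gives
$$\Delta(t-a)-(1-\tau)\Delta(s)=\tau H(t)-\big[\varphi(t-a)-(1-\tau)\varphi(s)\big].$$
Concavity gives $\varphi(s)\le\varphi(t-a)+\tau s\varphi'(t-a)$, so the bracket is at least $\tau H(t-a)$. On $[t-a,t]$ we have $H'(v)=v\kappa(v)\le K\varphi'(t)$ by (R2). Thus
$$\Delta(t-a)\le(1-\tau)\Delta(s)+K\tau a\,\varphi'(t).\tag{3}$$

Now consider removing only $b$. We have $\Delta(t-b)\le\Delta(t-a)$. Moreover,
$$\Delta(t-b)=b^2\int_0^1(1-v)\kappa(t-bv)\,dv\le K\frac{b^2}{a^2}\Delta(t-a)$$
by (R1). Multiplying (3) by $\min\{1,Kb^2/a^2\}$ therefore yields
$$\Delta(t-b)\le(1-\tau)\Delta(s)+K^2\tau\varphi'(t)\,b^2/a.$$
By Cauchy–Schwarz, $b^2/a\le\tau\sum_jA_{ij}z_j\theta_j^2$. Summing over the rows finishes the proof. ∎

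### 3.3 One iteration

Put $C=384K^3$, and define the nondecreasing function
$$M(r)=\begin{cases}e^r,&r\le0,\\ \min\{1+r,\,3/2\},&r>0.\end{cases}$$
The state consists of vectors $y,z$ and a weight $B>0$. Given a step size $\alpha$, put $B^+=B+\alpha$ and $\tau=\alpha/B^+$. One iteration computes
$$
\begin{gathered}
x=(1-\tau)y+\tau z,\qquad r=\frac\alpha\lambda\nabla G(x),\qquad \theta_j=(1-e^{r_j})_+,\\
z_j^+=\min\{1,\,z_jM(r_j)\},\qquad y^+=x-\tau\theta z+\mathrm{Boost}(x).
\end{gathered}
$$
We use the potential
$$E=B\big(G(y^*)-G(y)\big)+\lambda\,\mathrm{KL}(z),\qquad \mathrm{KL}(z)=\sum_j\Big(y_j^*\ln\frac{y_j^*}{z_j}-y_j^*+z_j\Big)\ge0.$$
Let $E^+$ be its value at $(y^+,z^+,B^+)$. As in the analysis of the Prod algorithm [CMS], the error on increasing coordinates will be weighted by $y^*$ rather than by $z$.

**Lemma 8.** Suppose $\alpha\ge1$, $B^+\ge C\alpha^2$, $\tau\le1/2$, $z>0$ and $y\ge\tau z$. Then $y^+\ge\tau z^+$ and $E^+\le E+B^+\lambda m\delta$.

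*Proof.* Write $x^-=x-\tau\theta z$ and $u=\mathrm{Boost}(x)$. The first claim follows from
$$y^+\ge x^-=(1-\tau)y+\tau(1-\theta)z\ge\tau(\tfrac32-\theta)z\ge\tau z^+.$$
Similarly $x\ge\frac32\tau z$, so Lemma 7 applies.

*Step 1: truncate the loads of $y^*$.* This step is used only in the analysis. Put $t=Ax$ and $p_i=\varphi_i'(t_i)$, and define
$$\sigma_i=\min\Big\{1,\frac{2K(1+t_i)}{(Ay^*)_i}\Big\},\qquad b_i=\sigma_i(Ay^*)_i,\qquad g_j=\sum_iA_{ij}\sigma_ip_i.$$
Here $\sigma_i=1$ if $(Ay^*)_i=0$. We have
$$\varphi_i((Ay^*)_i)\le\varphi_i(t_i)+p_i(b_i-t_i).$$
If $\sigma_i=1$, this is concavity. Otherwise $b_i-t_i\ge K(1+t_i)$, and it follows from (R3). Summing over $i$ gives
$$G(y^*)\le G(x)+\sum_jy_j^*(g_j-\lambda)-\langle\nabla G(x),x\rangle.\tag{4}$$
Let $r_j^*=\alpha(g_j-\lambda)/\lambda$. Since $g_j\le\partial_jF(x)$, we have $r_j^*\le r_j$.

*Step 2: the multiplicative update.* Define the two error terms
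$$X=\lambda\sum_jy_j^*\big(r_j^*-\ln M(r_j^*)\big),\qquad Y=\lambda\sum_{j:\,r_j<0}z_j(e^{r_j}-1-r_j).$$
Capping a coordinate at $1$ cannot increase $\mathrm{KL}$, because $y^*\le\mathbf1$. Using the monotonicity of $M$ and then (4),
$$
\begin{aligned}
\lambda\big(\mathrm{KL}(z^+)-\mathrm{KL}(z)\big)&\le\lambda\sum_j\big[-y_j^*\ln M(r_j^*)+z_j(M(r_j)-1)\big]\\
&\le-\alpha\sum_jy_j^*(g_j-\lambda)+\alpha\langle\nabla G(x),z\rangle+X+Y\\
&\le-\alpha\big(G(y^*)-G(x)\big)+\alpha\langle\nabla G(x),z-x\rangle+X+Y.
\end{aligned}
$$
Now $\alpha(z-x)=B(x-y)$ and $\langle\nabla G(x),x-y\rangle=G(x)-G(y)-D(y,x)$. Substituting,
$$E^+-E\le X+Y-B\,D(y,x)-B^+\big(G(y^+)-G(x)\big).\tag{5}$$

*Step 3: pay for $Y$.* By the definition of $D$,
$$B^+\big(G(x^-)-G(x)\big)=-\lambda\sum_jz_jr_j\theta_j-B^+D(x^-,x).$$
If $\theta_j>0$, then $\partial_jF(x)<\lambda$. Also $B^+(1-\tau)=B$ and $K^2\tau^2B^+\le1/2$. So Lemma 7 gives
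$$B^+\big(G(x^-)-G(x)\big)+B\,D(y,x)\ge\lambda\sum_jz_j\big(-r_j\theta_j-\theta_j^2/2\big)\ge Y.\tag{6}$$
The last step holds because, for $r<0$ and $\theta=1-e^r$,
$$-r\theta-(e^r-1-r)=\theta+(1-\theta)\ln(1-\theta)\ge\theta^2/2.$$

*Step 4: pay for $X$.* Let $J=\{j:g_j>\lambda\}$. Put $\pi_j=(g_j-\lambda)/(2K^2g_j)$ for $j\in J$ and $\pi_j=0$ otherwise. Let $v=\pi y^*\in[0,1]^m$ and $d_i=\sigma_i(Av)_i$. By Cauchy–Schwarz,
$$d_i^2\le b_i\,\sigma_i\sum_jA_{ij}y_j^*\pi_j^2.$$
Monotonicity of $\varphi_i$, (R2), and $b_i\le2K(1+t_i)$ now give
$$\varphi_i(t_i+(Av)_i)-\varphi_i(t_i)\ge p_id_i-\frac{Kp_id_i^2}{2(1+t_i)}\ge p_id_i-K^2p_i\sigma_i\sum_jA_{ij}y_j^*\pi_j^2.$$
Summing over $i$ and using $\alpha\ge1$,
$$
\begin{aligned}
G(x+v)-G(x)&\ge\sum_jy_j^*\big[\pi_j(g_j-\lambda)-K^2\pi_j^2g_j\big]\\
&=\sum_{j\in J}y_j^*\frac{(g_j-\lambda)^2}{4K^2g_j}\ \ge\ \frac{\lambda}{4K^2\alpha^2}\sum_{j\in J}y_j^*\frac{(r_j^*)^2}{1+r_j^*}.
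\end{aligned}
$$
The quantity $r-\ln M(r)$ vanishes for $r\le0$. For $r>0$ it is at most $3r^2/(1+r)$: use $\ln(1+r)\ge r/(1+r)$ when $r\le1/2$, and $r\le3r^2/(1+r)$ when $r\ge1/2$.

Hence $X\le12K^2\alpha^2\big(G(x+v)-G(x)\big)$. By Lemma 6 and $B^+\ge C\alpha^2$,
$$X\le B^+\big(G(x+u)-G(x)+\lambda m\delta\big).\tag{7}$$
Here we used that the expression in parentheses is nonnegative, which is Lemma 6 with $v=0$.

*Step 5: combine.* Since $x^-\le x$ and the gradient is antitone,
$$G(y^+)-G(x^-)\ge G(x+u)-G(x).$$
Substituting this, (6) and (7) into (5) proves the lemma. ∎

### 3.4 Proof of Theorem 3

Let $\xi=\eta/4$.

**A fixed price.** Start from $y=z=(k/m)\mathbf1$ and run $T$ iterations. Use the weights $B_\ell=(\ell+2C)^2/(4C)$ for $\ell=0,\dots,T$. Writing $N=\ell+2C$, iteration $\ell\ge1$ has
$$\alpha_\ell=\frac{2N-1}{4C}\ge1,\qquad C\alpha_\ell^2\le B_\ell,\qquad \tau_\ell=\frac{2N-1}{N^2}\le\frac12.$$
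The values $\tau_\ell$ decrease, so Lemma 8 applies in every iteration.

The initial potential is at most $CF^*+\lambda k\ln(m/k)$. Let $\delta$ be the largest power of two not exceeding $k/(2mT^3)$. The final vector $y_\lambda$ satisfies
$$G(y^*)-G(y_\lambda)\le\frac{4C\big(CF^*+\lambda k\ln(m/k)\big)+\lambda k}{T^2}\le\xi(F^*+\lambda k)$$
for a suitable $T=O_K\big(\sqrt{\log(2m/k)/\xi}\big)$. Replace $y_\lambda$ by $0$ if $G(y_\lambda)<0$. Then
$$F(y_\lambda)-\lambda|y_\lambda|\ge\max\big\{0,\ (1-\xi)F^*-(1+\xi)\lambda k\big\}.\tag{8}$$

**Finding the price.** Let $U=F(\mathbf1)$. Monotonicity and concavity give $F^*\le U\le(m/k)F^*$. Inequality (8) also holds for $\lambda=0$ with the vector $\mathbf1$, and for $\lambda=U/k$ with the vector $0$.

Starting from these two endpoints, bisect while maintaining prices $\lambda_1<\lambda_2$ whose vectors satisfy $|y_1|\ge k\ge|y_2|$. After $\lceil\log_2(m/(k\xi))\rceil$ bisections, $k(\lambda_2-\lambda_1)\le\xi F^*$.

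Output the convex combination $y=\beta y_1+(1-\beta)y_2$ with $|y|=k$. Note that
$$\beta(|y_1|-k)=(1-\beta)(k-|y_2|)\in[0,k].$$
Concavity and the two bounds in (8) give $F(y)\ge k\lambda_1$ and
$$F(y)\ge(1-\xi)F^*-\xi k\lambda_2-k(\lambda_2-\lambda_1).$$
The first inequality implies $k\lambda_2\le F(y)+\xi F^*$. The second then gives $(1+\xi)F(y)\ge(1-3\xi)F^*$, so $F(y)\ge(1-\eta)F^*$.

**Cost.** Put $\Lambda=\log(2m/(k\eta))$. We try $O(\Lambda)$ prices. Each takes $O_K(\sqrt{\Lambda/\eta})$ iterations, and each iteration uses $O_K(\Lambda)$ gradients. ∎

## 4. The deterministic MPC algorithm

Throughout this section, $1/\eta$ is at most polynomial in $m$.

### 4.1 Running the solver

Partition the elements into $m$ blocks of size at most $\lceil n/m\rceil$, one per machine. In one round, each machine learns the rows of $A$ in its block. These occupy at most $2n$ bits.

Machine $j$ maintains coordinate $j$ of every iterate. To evaluate $\nabla F(x)$, it sends $x_j$ to all machines. Each machine computes its block's contribution to every $\partial_jF(x)$ and sends that number to machine $j$. This takes two rounds and $O(m)$ words per machine. Values of $F$ and sums of coordinates are computed in the same way. All other operations are coordinatewise.

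**Precision.** The quantities $T,B_\ell,1/\delta,\lambda,1/\lambda$ and all coordinates are at most $\mathrm{poly}(n)$ in every run. So are the Lipschitz constants of $F$ and $\nabla F$. For any constant $c$, we can therefore compute each test and update to absolute error $\zeta=n^{-c}$ with $O(\log n)$-bit numbers.

With these errors, a coordinate doubled by Boost has test derivative at least $-\zeta$, and a coordinate with $w_j>\zeta$ is always doubled. So Lemma 6 holds with an extra additive $O(m\zeta)$.

Round $z^+$ upward, keeping it at most $1$. Then round $y^+$ upward so that $y^+\ge\tau z^+$ still holds. Raising $z$ increases $\mathrm{KL}(z)$ by at most the total amount added. Thus the potential bound changes by at most $\zeta\,\mathrm{poly}(n)$ per iteration.

Lemma 8 applies afresh to each stored state, so these errors add rather than compound. We round each returned vector downward, which preserves the budget. Since $F^*\ge1/2$, a large constant $c$ and a constant-factor decrease in $\xi$ absorb all the errors.

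### 4.2 Rounding

**Lemma 9.** Given $y\ge0$ with $|y|\le k$, we can deterministically find at most $k$ sets covering at least $F(y)-\frac\eta2\mathrm{OPT}$ elements. This takes $O(\eta^{-1/2})$ rounds and $O(n)$ words per machine.

*Proof.* Let $R$ and $Q$ be the least powers of two with $R^2\ge8/\eta$ and $Q\ge mR^2$. Put $\bar y_j=\lfloor Qy_j\rfloor/Q$ and send $\bar y$ to all machines. Since $\partial_jF\le|S_j|\le\mathrm{OPT}$,
$$F(\bar y)\ge F(y)-\mathrm{OPT}/R^2.$$

*Slots.* Arrange $kQ$ cells in a line, divided into $k$ consecutive *slots* of $Q$ cells. Give each set $j$ its own interval of $Q\bar y_j$ cells, and leave any remaining cells empty. We will choose one cell in each slot and output the sets that own the chosen cells.

For an element $i$, mark the first $2Q$ cells owned by sets containing $i$, or all such cells if there are fewer. Let $q_{i\ell}$ be the fraction of slot $\ell$ marked for $i$. Then
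$$s_i:=\sum_\ell q_{i\ell}=\min\{(A\bar y)_i,2\}.$$
The marked cells form at most $f_i$ intervals, each meeting at most three slots. So at most $h_i$ of the numbers $q_{i\ell}$ are nonzero. By the AM–GM inequality and (1),
$$P_i:=1-\prod_\ell(1-q_{i\ell})\ge1-(1-s_i/h_i)^{h_i}\ge\varphi_i((A\bar y)_i).$$
Independent uniform choices in the slots would cover $i$ with probability at least $P_i$. Hence
$$F(\bar y)\le\sum_iP_i\le\mathrm{OPT}.$$
Also $P_i\ge1-e^{-s_i}\ge s_i/3$, so $s_i^3/6\le2P_i$.

*Selecting a seed.* We use conditional expectations in blocks of bits, as in [CPS]. Suppose a cost is a sum of locally computable terms and depends on a seed of $O(\log m)$ bits. We fix $\lfloor\log_2m\rfloor$ bits at a time.

For each of the at most $m$ extensions of the current prefix, every machine computes its conditional expected cost by enumerating seeds. It sends this value to a machine responsible for that extension. These machines add the values, and the best extension is kept. In $O(1)$ rounds we obtain a seed whose cost is at most the mean, up to an arbitrarily small inverse-polynomial error.

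*Colouring the slots.* Colour the slots with $R$ colours, uniformly and 3-wise independently, using a random polynomial of degree at most two over $\mathbb F_Q$. Let $e_d(i,c)$ be the $d$-th elementary symmetric polynomial in the numbers $q_{i\ell}$ for slots $\ell$ of colour $c$.

Three distinct slots have the same colour with probability $R^{-2}$. So $Z=\sum_{i,c}e_3(i,c)$ satisfies
$$\mathbb E Z\le\sum_i\frac{s_i^3}{6R^2}\le\frac{2\,\mathrm{OPT}}{R^2}.$$
Select a seed for which $Z$ is at most its mean.

*Choosing the cells.* Process the colours $1,\dots,R$ in order. After colour $c$, let
$$\Psi_c=\sum_{i\text{ not yet covered}}\ \prod_{\ell:\ \mathrm{colour}(\ell)>c}(1-q_{i\ell}).$$
Thus $\Psi_0=\sum_i(1-P_i)$, and $\Psi_R$ is the final number of uncovered elements.

For the slots of colour $c$, choose cells uniformly and pairwise independently, using a random affine function over $\mathbb F_Q$. By the Bonferroni inequalities, the probability that none of these cells is marked for $i$ is at most
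$$1-e_1(i,c)+e_2(i,c)\le\prod_{\ell:\ \mathrm{colour}(\ell)=c}(1-q_{i\ell})+e_3(i,c).$$
Therefore $\mathbb E\Psi_c\le\Psi_{c-1}+\sum_ie_3(i,c)$. Select a seed for which $\Psi_c$ is at most its mean.

After $O(R)$ rounds, the coverage is at least $\sum_iP_i-2\,\mathrm{OPT}/R^2-1/R^2$, where the last term accounts for numerical errors. This is at least $F(y)-4\,\mathrm{OPT}/R^2\ge F(y)-\frac\eta2\mathrm{OPT}$. ∎

### 4.3 Proof of Theorem 1

Run Theorem 3 with accuracy $\eta/2$, apply Lemma 9, and pad the output to $k$ sets. Whenever $F^*\ge\rho\,\mathrm{OPT}$ with $\rho\le1$, this gives
$$\text{ratio }\rho-\eta\quad\text{in}\quad O\Big(\eta^{-1/2}\log^{5/2}\frac{2m}{k\eta}\Big)\text{ rounds}.\tag{9}$$
By Lemma 5 we may take $\rho=1-1/e+1/(150\mu)$. Choose
$$\eta=\max\Big\{\min\{\varepsilon,\tfrac12\},\ \frac1{300\mu}\Big\}.$$
The ratio is then at least $1-1/e-\varepsilon+1/(300\mu)$. Since $1/\eta\le300m/k$, the logarithm in (9) is $O(\log(2m/k))$. ∎

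### 4.4 Bounded frequency

Suppose every element lies in at most $f$ sets. Bui and Vu obtain the ratio $1-1/e-\varepsilon$ in $O(f^3\varepsilon^{-6}\log^2(kf/\varepsilon))$ rounds.

**Corollary 10.** If the maximum frequency is $f$, the ratio $1-1/e$ is achievable deterministically in $O(\sqrt f\log^{5/2}(2f))$ rounds with $O(n)$ words per machine.

*Proof.* Put $\eta=1/(40f)$. As in [MTV, BV], keep only the $L=kf/\eta$ largest sets, or all sets if $m\le L$.

This loses at most $\eta\,\mathrm{OPT}$. Indeed, the union of any $k$ sets meets some retained set in at most $f\,\mathrm{OPT}/L$ elements, by averaging. So each discarded set of an optimal solution can in turn be replaced by a retained set, which is at least as large, at a loss of at most $f\,\mathrm{OPT}/L$.

In the reduced instance $h_i\le3f$. By (1), we may apply (9) with $\rho=1-1/e+1/(20f)$. The overall ratio is at least $(\rho-\eta)(1-\eta)\ge1-1/e$. The round bound follows from $L/k=40f^2$. ∎

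## 5. Constant rounds: proof of Theorem 2

The streaming algorithm of McGregor and Vu [MV] takes sets of large marginal value one at a time and stores a sample of what remains. We replace its sequential phase by a prefix of one random sequence, in the spirit of adaptive sequencing [BRS]. One prefix suffices because we only need the remaining sets to be small on average.

**Algorithm.** Run the following in parallel for every power of two $V$ with $1\le V\le2n$. Here $c_1$ and then $c_2$ are sufficiently large constants.

1. Draw $k$ sets independently and uniformly. Let $U_\ell$ be the union of the first $\ell$. Take the first $\ell$ sets, where $\ell\in\{0,\dots,k\}$ maximizes $|U_\ell|-\ell V/k$.
2. Keep each element outside $U_\ell$ independently with probability $p=\min\{1,\ c_1k\ln n/(\varepsilon^2V)\}$.
3. If the sampled instance has more than $c_2m\varepsilon^{-2}\ln^3n$ incidences, abandon this $V$. Otherwise send it to one machine and choose $k-\ell$ further sets greedily.

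Evaluate all the resulting solutions and return the best.

With the rows distributed as in Section 4.1, each machine can find the first drawn set covering each of its elements. So all the numbers $|U_\ell|$ are computed in $O(1)$ rounds. The other steps also take $O(1)$ rounds, and the memory is $\tilde O(n+m/\varepsilon^2)$.

It remains to analyse the guess with $\mathrm{OPT}\le V<2\,\mathrm{OPT}$.

**The sample fits.** For the analysis, extend the sequence to $2k$ draws. For $s\ge k$, averaging over $k$-subfamilies gives $|U_s|\le(s/k)\mathrm{OPT}$. Hence $\ell$ maximizes $|U_s|-sV/k$ over all $0\le s\le2k$.

Fix $s\le k$ and $1\le d\le k$, and condition on the first $s$ draws. Suppose that more than a fraction $c\ln n/d$ of the sets satisfy $|S_j\setminus U_s|>dV/k$. With probability at least $1-n^{-c}$, one of them occurs among the next $d$ draws. In that event $s$ is not a maximizer.

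Take a union bound over $s$ and $d$. With high probability, for every $d$, at most a fraction $c\ln n/d$ of the sets satisfy $|S_j\setminus U_\ell|>dV/k$. Since $|S_j|\le V$,
$$\sum_j|S_j\setminus U_\ell|\le\frac{mV}k\Big(1+\sum_{d=1}^k\frac{c\ln n}d\Big)=O\Big(\frac{mV\log^2n}k\Big).$$
The number of sampled incidences is then a sum of independent variables in $[0,m]$, with mean $O(m\varepsilon^{-2}\log^3n)$. By a Chernoff bound, with high probability this guess is not abandoned.

**The ratio.** Consider a family of at most $k$ sets. Its sampled coverage, divided by $p$, estimates its coverage outside $U_\ell$. The estimate is exact if $p=1$. Otherwise its error exceeds $\varepsilon V/4$ with probability at most $2e^{-\varepsilon^2pV/48}$. There are at most $(m+1)^k$ families, so with high probability all estimates have error at most $\varepsilon V/4$.

Put $a=\ell/k$. By the standard greedy bound [NWF], $k-\ell$ steps obtain at least a fraction $1-(1-1/k)^{k-\ell}\ge1-e^{a-1}$ of the best sampled coverage by $k$ sets. An optimal family covers at least $\mathrm{OPT}-|U_\ell|$ elements outside $U_\ell$. The choice of $\ell$ gives $|U_\ell|\ge a\,\mathrm{OPT}$. So the total coverage is at least
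$$
\begin{aligned}
|U_\ell|+(1-e^{a-1})(\mathrm{OPT}-|U_\ell|)-\frac{\varepsilon V}2&\ge\big(1-(1-a)e^{a-1}-\varepsilon\big)\mathrm{OPT}\\
&\ge(1-1/e-\varepsilon)\mathrm{OPT}.\qquad∎
\end{aligned}
$$
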